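\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{probl*}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\coker}{coker}

\title[Equivariant signatures obstruct symmetric unions]{Equivariant signatures obstruct symmetric unions, but Seifert forms do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which ribbon discs can be turned into the disc of a symmetric union when their bands are allowed to pass through each other; all discs with one band are among them. We deduce that every algebraically slice knot is S-equivalent to a symmetric union. We then give a signature obstruction to being a symmetric union that is sensitive to the linking of the bands. It shows that the bands of a ribbon disc can be relinked so that its boundary is not a symmetric union, provided that the fundamental group of its double branched cover has a commutator subgroup that is not perfect. As an application, we find ribbon cross-sections of spun knots that are not symmetric unions.
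\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are smooth and oriented. A \emph{symmetric union} with \emph{partial knot} $J$ is a knot obtained from a mirror-symmetric diagram of $J\#-J$ by inserting twist regions along the axis. The construction is due to Kinoshita and Terasaka~\cite{KT57} and Lamm~\cite{La00}, and it comes with a ribbon disc, which we call a \emph{symmetric disc}. Lamm asked whether all ribbon knots arise in this way, and most small ones do~\cite{La21}. Brejevs and Feller~\cite{BrF24} proved that the number of twist regions required is at least the doubly slice genus, and hence is unbounded. Recently, Boileau, Kitano and Nozaki~\cite{BKN26} answered Lamm's question by showing that a certain ribbon Montesinos knot is not a symmetric union. This leaves the following.

\begin{probl*}
Which ribbon knots are symmetric unions?
\end{probl*}

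Write $\Sigma(\cdot)$ for the double branched cover of a knot or a disc. The proof in~\cite{BKN26} rests on a $\pi_1$-surjective map $\Sigma(K)\to\Sigma(J)$ of degree zero, which refines an epimorphism found in~\cite[Theorem~3.3]{La00}. Such a map persists if we let the bands of the symmetric disc pass through each other. We call this operation \emph{band homotopy}; see Definition~\ref{def:bh}. The problem thus has two parts: to find the band homotopy classes that contain a symmetric disc, and to decide whether anything beyond the class matters. Our first result settles the first part.

\begin{thm}
\label{thm:class}
A ribbon disc $D$ is band homotopic to a symmetric disc with partial knot $J$ if and only if $P(D)$ is stably equivalent modulo squares to the Wirtinger presentation of a long diagram of $J$.
\end{thm}

Here $P(D)$ is the presentation of $\pi_1(B^4\setminus D)$ with a generator $x_i$ for each minimum and a relation $x_j=wx_iw^{-1}$ for each band. Stable equivalence is generated by moves of Andrews--Curtis type, and \emph{modulo squares} means that we may also insert or delete squares of generators in the words $w$. The necessity of the condition is essentially Lamm's observation; the point is that it is sufficient.

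\begin{cor}
\label{cor:one}
Let $D$ be a ribbon disc with one band, and let $J$ be any knot with at most two bridges and $\det(J)^2=\det(\partial D)$. Then $D$ is band homotopic to a symmetric disc with partial knot $J$. In particular, every ribbon 2-knot of 1-fusion has a symmetric union as an equatorial cross-section.
\end{cor}

\begin{proof}
Both $P(D)$ and the Wirtinger presentation of a long diagram of $J$ with two overpasses are stably equivalent to presentations $\langle x_0,x_1\mid x_1=wx_0w^{-1}\rangle$. Modulo squares, and after removing an initial $x_1$ and a final $x_0$ from $w$, we have $w=(x_0x_1)^k$ with $k\geq0$. Setting $x_i^2=1$ gives a dihedral group of order $2(2k+1)$, so $2k+1=\det(J)$ in both cases. Theorem~\ref{thm:class} gives the first claim. The second holds because band homotopy preserves the double of a disc.
\end{proof}

The same flexibility shows that no invariant of the Seifert form can distinguish symmetric unions from other slice knots.

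\begin{thm}
\label{thm:seifert}
A knot is S-equivalent to a symmetric union if and only if it is algebraically slice.
\end{thm}

Nevertheless, the linking of the bands matters, and it does so in great generality.

\begin{thm}
\label{thm:non}
Let $D$ be a ribbon disc such that the commutator subgroup of $\pi_1(\Sigma(D))$ is not perfect. Then there are infinitely many knots that bound discs band homotopic to $D$ and are not symmetric unions, with any partial knot.
\end{thm}

The hypothesis holds whenever $A=H_1(\Sigma(D))$ is not cyclic. Indeed, if the commutator subgroup is perfect, then $H_2(\Sigma(D))=0$ surjects onto $H_2(A)=\Lambda^2A$.

Theorem~\ref{thm:non} comes from a new obstruction. Let $\widetilde W$ be a finite regular cover of $\Sigma(D)$, with group $\Gamma$, to which the covering involution $\iota$ lifts. Then $G=\Gamma\rtimes\langle\iota\rangle$ acts on $\widetilde W$. We write $\sgn$ for the non-trivial character of $G/\Gamma$, and $H_2(\widetilde W)_\rho$ for the $\rho$-isotypic part of $H_2(\widetilde W;\CC)$ with its Hermitian intersection form.

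\begin{prop}
\label{prop:obs}
Let $D$ be a symmetric disc, and let $\rho$ be an irreducible representation of $G$ that is non-trivial on $\Gamma$. If $H_2(\widetilde W)_\rho$ is positive definite, then $H_2(\widetilde W)_{\rho\otimes\sgn}$ is not negative definite.
\end{prop}

This obstruction applies to knots that are out of reach of the method of~\cite{BKN26}.

\begin{cor}
\label{cor:spun}
Let $J$ be $3_1\#3_1$ or $T(3,4)$, or any other knot for which the commutator subgroup of $\pi_1(\Sigma(J))$ is not perfect. Then the spin of $J$ has infinitely many ribbon equatorial cross-sections $K$ that are not symmetric unions, although $\Delta_K=\Delta_J^2$, the group of $K$ maps onto that of $J$ killing the longitude, and there is a $\pi_1$-surjective map $\Sigma(K)\to\Sigma(J)$ of degree zero.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:non} to the standard disc of $J\#-J$. Every disc in its class has the spin of $J$ as its double and the same group as $J$, and its double branched cover is homotopy equivalent to $\Sigma(J)$ minus a ball. For the two examples, $\pi_1(\Sigma(J))$ is $\Z/3*\Z/3$ and the binary tetrahedral group, respectively.
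\end{proof}

\begin{rem}
Our results do not classify the knots themselves. The proof of Theorem~\ref{thm:non} preserves the number of bands, so the two examples above give knots of fusion number at most two. For a disc with one band, $\pi_1(\Sigma(D))$ is cyclic, and we do not know whether its boundary is always a symmetric union.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes our conventions on ribbon discs, symmetric unions and branched covers. Theorems~\ref{thm:class} and~\ref{thm:seifert} are proved in Sections~\ref{sec:class} and~\ref{sec:seifert}. Section~\ref{sec:non}, which is independent of these two, contains the proofs of Proposition~\ref{prop:obs} and Theorem~\ref{thm:non}.

\section{Ribbon discs and symmetric unions}
\label{sec:prelim}

This section collects standard material in the form in which we use it.

\subsection{Band homotopy}

A \emph{ribbon presentation} consists of disjoint oriented discs $\Delta_0,\dots,\Delta_n\subset S^3$, with boundary an unlink $O$, and $n$ disjoint bands that turn $O$ into a knot by oriented band moves. It determines a ribbon disc $D\subset B^4$, and our ribbon discs always come with such a presentation. Let $x_i$ be the meridian dual to $\Delta_i$. A band from $\Delta_i$ to $\Delta_j$ gives a relation $x_j=wx_iw^{-1}$, where the element $w$ of the free group records how the band passes through the discs. This defines $P(D)$. Any presentation with relations of this shape that join the generators into a tree is called a \emph{tree presentation}; each one comes from a ribbon disc.

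\begin{defn}
\label{def:bh}
A \emph{band homotopy} is a finite sequence of operations of two kinds:
\begin{enumerate}
\item isotopies, band slides, band swims, new choices of the discs bounded by $O$, and the addition or removal of a disc attached by a trivial band;
\item replacement of the bands by bands whose cores are homotopic to theirs in the complement of $O$, with ends moving on $O$.
\end{enumerate}
\end{defn}

The operations in (1) do not change $D$. Those in (2) include \emph{band crossing changes}, which pass a band through a band, as well as full twists and local knotting of a band. They preserve the double of $D$, since homotopic cores of 1-handles in $S^4$ are isotopic.

Tree presentations are \emph{stably equivalent} if they are related by the following moves and their inverses; compare~\cite{Ma92}.
\begin{enumerate}
\item[(S1)] Rewrite $x_j=wx_iw^{-1}$ as $x_i=w^{-1}x_jw$, or replace $w$ by $wx_i$.
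\item[(S2)] Given distinct relations $x_j=wx_iw^{-1}$ and $x_k=vx_jv^{-1}$, replace the latter by $x_k=(vw)x_i(vw)^{-1}$.
\item[(S3)] Multiply the word $w$ of one relation by a conjugate of another relator.
\item[(S4)] Substitute $x_kx_jx_k^{-1}$ for $x_j$ throughout, where $k\neq j$.
\item[(S5)] Add a \emph{trivial generator}, i.e., a new generator $x$ with a relation $x=x_i$.
\end{enumerate}
Given a relation $x=wx_iw^{-1}$ in which $w$ does not involve $x$, moves (S1)--(S5) allow us to \emph{eliminate} $x$ by substitution.

\begin{lemma}
\label{lem:stable}
Ribbon discs $D$ and $D'$ are band homotopic if and only if $P(D)$ and $P(D')$ are stably equivalent.
\end{lemma}

\begin{proof}
The homotopy class of the core of a band is equivalent to its relation up to (S1). Band slides, band swims and trivial discs correspond to (S2), (S3) and (S5), respectively. Two systems of discs for $O$ differ by a motion of $O$, and the motions that preserve each oriented component are generated by passing one component through another~\cite{Go81}, which corresponds to (S4).
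\end{proof}

These moves preserve the homotopy types of $B^4\setminus D$ and $\Sigma(D)$.

\subsection{Symmetric unions}
\label{subsec:su}

Let $\tau$ be a properly embedded arc in a 3-ball $B$ whose closure is $J$. Identify $B^4$ with $B\times I$ and $S^3$ with the double of $B$, and let $r$ be the reflection of $S^3$ in $\partial B$. The \emph{standard disc} of $J\#-J$ is $\tau\times I$.

An \emph{axial arc} is an embedded arc $\gamma\subset B$ that joins an interior point of $\tau$ to $\partial B$ and otherwise misses $\tau\cup\partial B$. The standard disc meets a neighbourhood of $\gamma\times I$ in a band. A \emph{symmetric disc} is obtained by choosing disjoint axial arcs $\gamma_1,\dots,\gamma_l$ and giving the band of $\gamma_i$ some number $n_i$ of half-twists. Shrinking the $\gamma_i$ towards $\partial B$, and dragging $\tau$ along, recovers the usual symmetric union diagram of its boundary.

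Let $\gamma$ be a further axial arc, and let $\lambda\subset B$ be an arc that follows $\gamma$ from $\partial B$, passes once around $\tau$ and returns. We call the double of $\lambda$ an \emph{axial circle}. It encircles the band of $\gamma$, and it bounds the disc $\lambda\times I$ in the complement of the symmetric disc. Surgery on it with coefficient $\pm1$ adds a full twist, and so produces another symmetric union.

A \emph{long diagram} $\cJ$ of $J$ is a diagram cut open at one point. If its arcs are $x_0,\dots,x_n$, in this order, then its Wirtinger presentation $P(\cJ)$ has the relations
\[
x_k=x_{o(k)}^{\varepsilon_k}\,x_{k-1}\,x_{o(k)}^{-\varepsilon_k},\qquad 1\leq k\leq n,
\]
where $x_{o(k)}$ is the overarc and $\varepsilon_k$ the sign of the $k$-th crossing. We write $P(\cJ,\varepsilon)$ for the presentation given by the same formula with \emph{arbitrary} signs $\varepsilon_k=\pm1$.

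\begin{lemma}
\label{lem:signs}
Up to stable equivalence, the presentations of the symmetric discs with partial knot $J$ are exactly the $P(\cJ,\varepsilon)$, where $\cJ$ is a long diagram of $J$.
\end{lemma}

\begin{proof}
Make the axial arcs short, and push $\tau$ close to a long diagram $\cJ$ drawn on $\partial B$. The standard disc has a ribbon presentation with one disc for each overcrossing and each endpoint of $\tau$, and with bands that follow the segments in between. The resulting tree presentation is stably equivalent to $P(\cJ)$. A half-twist in a band reverses the orientations of all later discs, and so changes the signs of the crossings whose overcrossings come later. A half-twist can be placed between any two consecutive discs, so every choice of signs occurs.
\end{proof}

This description of symmetric discs is that of Aceto~\cite{Ac14} and Lamm~\cite{La21}. The change of signs is familiar from the theory of welded knots with wens~\cite{DS24}.

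\subsection{Branched covers}
\label{subsec:covers}

If $D$ has $n$ bands, then $W=\Sigma(D)$ has one 0-handle, $n$ 1-handles and $n$ 2-handles. The 2-handles are attached along the preimages of the cores of the bands, and a half-twist in a band changes the corresponding framing by one. The map $\pi_1(\partial W)\to\pi_1(W)$ is onto, and its kernel is normally generated by the belt circles of the 2-handles. Moreover, $|H_1(W)|^2=|H_1(\partial W)|$ is odd.

For a cover $\widetilde W$ as in the introduction, we choose the lift of $\iota$ to have a fixed point. We have $\widetilde W/G=B^4$. Since $D$ is connected, the non-trivial elements of $G$ with fixed points are exactly the conjugates of $\iota$. We call the elements of $G\setminus\Gamma$ \emph{odd}.

\section{Proof of Theorem~\ref{thm:class}}
\label{sec:class}

The main step is to realise arbitrary insertions of squares by planar diagrams. The idea is that a second Reidemeister move inserts $xx^{-1}$ into a relation, and that a change of signs turns this into $x^{\pm2}$.

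\begin{prop}
\label{prop:insert}
Let $\cJ$ be a long diagram, and let $P$ be obtained from $P(\cJ)$ by changing the conjugating words modulo squares. Then $P$ is stably equivalent to $P(\cJ',\varepsilon')$ for some long diagram $\cJ'$ of the same knot and some signs $\varepsilon'$.
\end{prop}

\begin{proof}
The conjugating word in the $k$-th relation of $P$ is $x_{o(k)}^{\varepsilon_k}$ followed by a product of factors $ux_j^{2\delta}u^{-1}$ with $\delta=\pm1$. For each such factor, push a finger out of the arc $x_j$ by second Reidemeister moves. Let it pass under the original arcs named by the letters of $u$, read from right to left, and over every other strand that it meets, including other fingers. Give the two crossings created by each move opposite signs; where the finger passes under, choose them to match the exponent of the letter of $u$. Stop the finger beside the understrand just before the $k$-th crossing, with the fingertips for this crossing arranged in the order of their factors. Call the resulting signed diagram $\cJ''$.

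Each of these moves splits an arc $y$ into arcs $y,y',y''$ and adds relations
\[
y'=z^{\pm1}yz^{\mp1},\qquad y''=z^{\mp1}y'z^{\pm1}.
\]
By (S2) the second relation becomes $y''=y$, and we can then eliminate $y''$ and $y'$. Doing so for all moves, in reverse order, takes the presentation of $\cJ''$ back to $P(\cJ)$. In the process, the generator $f$ at the tip of a finger is replaced by $ux_ju^{-1}$.

Now obtain $\cJ'$ from $\cJ''$ by pushing each fingertip over the adjacent understrand, and give \emph{both} new crossings the sign $\delta$. The new short arcs of the understrand pass over nothing. Eliminating them gives the presentation of $\cJ''$, except that the factors $f^{2\delta}$ have been appended to the word of the $k$-th crossing. The eliminations of the previous paragraph use only the relations created by the fingers, so they still apply, and now they yield $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
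Since $P(\cJ,\varepsilon)$ agrees with $P(\cJ)$ modulo squares, necessity follows from Lemmas~\ref{lem:stable} and~\ref{lem:signs}.

Conversely, suppose that a sequence of moves (S1)--(S5) and changes modulo squares leads from $P(D)$ to $P(\cJ)$. Using (S2) and (S4), a trivial generator can be reattached to any other generator, and it can be kept trivial while other moves are performed. We may therefore add all trivial generators at the start and postpone their removal to the end. Adding kinks at the end of $\cJ$ adds trivial generators to $P(\cJ)$, up to (S1) and (S2). Thus, after stabilising $P(D)$ and changing $\cJ$, we may assume that (S5) does not occur.

If two presentations agree modulo squares, then any of the moves (S1)--(S4) on one of them can be performed on the other, and the results again agree modulo squares. Hence we may postpone all changes modulo squares to the end. So $P(D)$ is stably equivalent to a presentation as in Proposition~\ref{prop:insert}, and therefore to some $P(\cJ',\varepsilon')$. Lemmas~\ref{lem:stable} and~\ref{lem:signs} complete the proof.
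\end{proof}

\section{Proof of Theorem~\ref{thm:seifert}}
\label{sec:seifert}

Write $\cA(\cdot)$ for the Alexander module of a knot or a disc. Matrices in this section have entries in $\Z[t^{\pm1}]$, and $*$ denotes the conjugate transpose. We use three known facts.
\begin{enumerate}
\item Knots with isometric Blanchfield pairings are S-equivalent~\cite{Tr73}.
\item The Blanchfield pairing of an algebraically slice knot is presented by a Hermitian matrix
\[
\label{eq:block}
M(H,F)=\begin{pmatrix}H&F^*\\F&0\end{pmatrix},\qquad \det F(1)=\pm1.
\tag{$\dagger$}
\]
This is Ko's matrix, as in~\cite[Section~2]{BoF15}, for a symplectic basis whose second half spans a metaboliser of the Seifert form.
\item Suppose that a knot in $S^3$ is obtained from the unknot by integral surgery on a link whose components are null-homologous in the complement of the unknot. Then the equivariant linking matrix of this link presents the Blanchfield pairing, with the meridians of the link as generators; see, e.g.,~\cite{BoF14}.
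\end{enumerate}
Congruences and the addition of unimodular blocks do not change the pairing presented by a matrix.

The plan is to realise $F$ by means of Theorem~\ref{thm:class}, and then to adjust $H$ by full twists. These two steps rely on the following lemmas, whose proofs come at the end of the section.

\begin{lemma}
\label{lem:module}
For each square matrix $F_0$ with $\det F_0(1)=\pm1$ there is a symmetric disc $D$ with $\cA(D)\cong\coker F_0$.
\end{lemma}

\begin{lemma}
\label{lem:axial}
For a symmetric disc $D$, every element of the kernel of $\cA(\partial D)\to\cA(D)$ is represented by a lift of an axial circle.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:seifert}]
Symmetric unions are slice, which gives one implication. For the other, it suffices to realise the pairing presented by a given matrix $M(H_0,F_0)$ as in~\eqref{eq:block}. Choose $D$ by Lemma~\ref{lem:module} and set $K=\partial D$.

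The exterior of $D$ has a Kirby diagram with the components of $O$ as dotted circles and with a 2-handle for each relation of $P(D)$; see~\cite[Section~6.2]{GS99}. Slide the dotted circles so that they correspond to the generators $x_0$ and $x_ix_0^{-1}$. Then $K$ is obtained from the dotted circle of $x_0$ by surgery on all other components. These have linking number zero with it, and their equivariant linking matrix has the form $M=M(H,F)$ with $\coker F=\cA(D)$. The kernel of $\cA(K)\to\cA(D)$ consists of the classes of the vectors $(u,0)$.

Since $F$ and $F_0$ are injective and have isomorphic cokernels, the proof of Schanuel's lemma shows that they become equivalent after adding identity blocks. So, after adding hyperbolic blocks and applying a block diagonal congruence, we may assume that $F=F_0$. Every Hermitian matrix is an integral combination of matrices $uu^*$, where $u$ is a basis vector $e_i$ or a vector $e_i+t^ke_j$. Hence we can write
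\[
H-H_0=\sum_i\epsilon_iu_iu_i^*,\qquad \epsilon_i=\pm1.
\]
By Lemma~\ref{lem:axial}, there are axial circles $\eta_i$, coming from disjoint axial arcs, that represent the classes of the $(u_i,0)$. Let $K'$ be the symmetric union obtained by $\epsilon_i$-surgery on the $\eta_i$.

The $\eta_i$ and their 0-framed push-offs bound disjoint discs in the exterior of $D$, which is acyclic over $\Q(t)$. So all their equivariant linking numbers in the complement of $K$ vanish. It follows that the surgery description of $K'$ has the matrix
\[
\begin{pmatrix}M&V\\V^*&V^*M^{-1}V+E\end{pmatrix},
\]
where $E=\mathrm{diag}(\epsilon_i)$ and the $i$-th column of $V$ equals $(u_i,0)$ modulo the image of $M$. A congruence makes this column equal to $(u_i,0)$ and preserves the displayed form. The upper left block of $M^{-1}$ is zero, so now $V^*M^{-1}V=0$. The matrix is therefore congruent to $(M-VEV^*)\oplus E=M(H_0,F_0)\oplus E$, as required.
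\end{proof}

We now supply the two missing proofs.

\begin{proof}[Proof of Lemma~\ref{lem:module}]
We first claim that each $F$ with $\det F(1)=\pm1$ is equivalent to a matrix whose value at $t=1$ is the identity and whose value at $t=-1$ is the Smith normal form $S$ of $F(-1)$. We may assume that $F(1)$ is the identity. Write $S=UF(-1)V$ with $U,V$ invertible over $\Z$. Both $S$ and $F(-1)$ are the identity modulo $2$, hence so is $UV$. The group of such invertible matrices is generated by elementary matrices with off-diagonal entry $2$ and by diagonal matrices with entries $\pm1$. Replacing $2$ by $1-t$ and $-1$ by $t$, we obtain an invertible matrix $Q$ such that $Q(1)$ is the identity and $Q(-1)=UV$. Then $UFU^{-1}Q$ proves the claim.

The Alexander module of a tree presentation has generators $a_1,\dots,a_n$. Set $a_0=0$, and let $x_k$ act by $z\mapsto tz+(1-t)a_k$. Then a relation $x_j=wx_iw^{-1}$ gives the relation $a_j=w(a_i)$. The word $x_0^mx_k^2x_0^{-m-2}$ is trivial modulo squares and acts as the translation by $t^m(1-t^2)a_k$. Thus changes modulo squares can alter the presentation matrix by any multiple of $1-t^2$.

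The group $\coker F_0(-1)$ is finite of odd order, so it is isomorphic to $H_1(\Sigma(J))$ for a connected sum $J$ of torus knots $T(2,d)$. Let $F_J$ be the matrix of $P(\cJ)$ for a long diagram $\cJ$ of $J$, and make the sizes of $F_0$ and $F_J$ agree by adding identity blocks and kinks. Since $F_J(-1)$ presents $H_1(\Sigma(J))$, the claim shows that $F_0$ is equivalent to a matrix that agrees with $F_J$ modulo $1-t^2$. Hence $\coker F_0$ is the Alexander module of a presentation that agrees with $P(\cJ)$ modulo squares, and Theorem~\ref{thm:class} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:axial}]
Let $K=\partial D$, and let $X$ be the exterior of $\tau\cup\gamma_1\cup\dots\cup\gamma_l$ in $B$, with a base point on $\partial B$. Away from the twist regions, $r$ preserves $K$ and reverses the orientations of both $K$ and $S^3$. So if $y\in\pi_1(X)$ is a positive meridian of $K$, then $r(y)$ is a positive meridian as well. Let $d(y)\in\cA(K)$ be the class of $y\,r(y)^{-1}$. It is represented by the axial circle whose axial arc is the tail of $y$. Let $Z$ be the set of all $d(y)$.

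Computing in $\cA(K)\rtimes\Z$ gives
\[
d(y^{\pm1}y'y^{\mp1})=t^{\pm1}d(y')+(1-t^{\pm1})d(y).
\]
Moreover, $0\in Z$, because a meridian at an endpoint of $\tau$ lies in $\partial B$. It follows that $Z$ is invariant under multiplication by $t^{\pm1}$, and then under translation by $\pm(1-t)z$ for all $z\in Z$. Since $\Delta_K(1)=\pm1$, multiplication by $1-t$ is invertible on every submodule of $\cA(K)$. Hence $Z$ is a submodule. The kernel of $\cA(K)\to\cA(D)$ is generated by the circles around the bands of $D$. For the ribbon presentation in the proof of Lemma~\ref{lem:signs} these are axial circles, so $Z$ contains the kernel.
\end{proof}

\section{Proof of Theorem~\ref{thm:non}}
\label{sec:non}

We begin with the obstruction. For an irreducible representation $\rho$ of $G$ with character $\chi$, write $\rho'=\rho\otimes\sgn$, and let $e_\rho\in\CC[G]$ be the central idempotent of $\rho$. Then
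\[
\label{eq:idem}
e_\rho+e_{\rho'}=\frac{\dim\rho}{|\Gamma|}\sum_{g\in\Gamma}\overline{\chi(g)}\,g,
\qquad
e_\rho-e_{\rho'}=\frac{\dim\rho}{|\Gamma|}\sum_{g\text{ odd}}\overline{\chi(g)}\,g.
\tag{$\ddagger$}
\]

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
We use the notation of Subsection~\ref{subsec:su}. Let $N$ be the double cover of $B$ branched along $\tau$, so that $\partial N$ is a sphere. The preimage of $\gamma_i$ is a properly embedded arc in $N$, and its product with $I$ is the cocore of a 2-handle of $N\times I$. The manifold $W=\Sigma(D)$ is obtained from $N\times I$ by changing the framing of this 2-handle by $\pm n_i$, for each $i$. In particular, $\widetilde W$ is equivariantly homotopy equivalent to a cover $\widetilde N$ of $N$.

The boundary spheres $S$ of $\widetilde N$ thus give classes in $H_2(\widetilde W;\CC)$. They are permuted freely and transitively by $\Gamma$, and the only linear relation among them is that their sum is zero. Each component $e$ of the preimage of $\bigcup\gamma_i$ in $\widetilde N$ is an arc with ends on spheres $S_e^+$ and $S_e^-$. A class $\sum a(S)S$ runs over the 2-handle of $e$ with multiplicity $a(S_e^+)-a(S_e^-)$. The intersection form of $\widetilde N\times I$ vanishes, so in $\widetilde W$ we have
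\[
\Big\langle\sum a(S)S,\sum b(S)S\Big\rangle=\sum_e n_e\big(a(S_e^+)-a(S_e^-)\big)\overline{\big(b(S_e^+)-b(S_e^-)\big)},
\]
where $n_e$ is the change of framing at $e$.

Let $S_0$ be a boundary sphere that contains a fixed point of $\iota$, and let $a$ be its indicator function. Every boundary sphere is $gS_0$ for a unique odd $g$, and we set $b(gS_0)=\overline{\chi(g)}$. Only arcs $e$ with an end on $S_0$ contribute to the sum. The midpoint of such an arc lies over $\tau$, so the arc is reversed by a conjugate $y$ of $\iota$, and its other end lies on $yS_0$. But
\[
b(yS_0)=\overline{\chi(y)}=\overline{\chi(\iota)}=b(S_0),
\]
so every term vanishes. By~\eqref{eq:idem}, this says that $\langle S_0,(e_\rho-e_{\rho'})S_0\rangle=0$, that is,
\[
\langle e_\rho S_0,e_\rho S_0\rangle=\langle e_{\rho'}S_0,e_{\rho'}S_0\rangle.
\]
If the two isotypic parts were definite of opposite signs, we would get $(e_\rho+e_{\rho'})S_0=0$. By~\eqref{eq:idem} again, $\chi$ would be constant on $\Gamma$, contrary to the assumption on $\rho$.
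\end{proof}

To prove Theorem~\ref{thm:non}, we first use band crossing changes to violate Proposition~\ref{prop:obs} for the given disc. We must then rule out all other ribbon discs with the same boundary. For this we tie knots with large signatures into the bands, which forces the relevant cover to extend over every such disc. This way of using Casson--Gordon invariants~\cite{CG78} goes back to Gilmer~\cite{Gi83} and Litherland~\cite{Li84}.

A band crossing change moves the attaching circles of $W=\Sigma(D)$ by an equivariant homotopy. It therefore preserves $\pi_1(W)$, as well as the handle chain complex $C_*(\widetilde W)$ with its $G$-action. For a bilinear form $\beta$ on $C_2(\widetilde W)$, put
\[
\beta^{\sym}=\beta+\beta^T+\iota^*\beta+\iota^*\beta^T.
\]
We need two lemmas, which we prove after the theorem.

\begin{lemma}
\label{lem:forms}
For each $\Gamma$-invariant integral bilinear form $\beta$ on $C_2(\widetilde W)$ there is a collection of band crossing changes that adds $\beta^{\sym}$ to the intersection form on $H_2(\widetilde W;k)\subset C_2(\widetilde W)\otimes k$, for every field $k$.
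\end{lemma}

\begin{lemma}
\label{lem:modq}
Let $\widehat W$ be the universal abelian cover of $W$, let $q$ be a prime, and let $k=\overline{\F}_q$. After band crossing changes, the map $H_2(\widehat W;k)\to H_2(\widehat W,\partial\widehat W;k)$ is zero if $q$ is odd, and has rank at most one on each eigenspace of the deck group if $q=2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $A=H_1(W)$. By assumption, there is a prime $q$ with $H_1(\widehat W;\F_q)\neq0$. Let $\widetilde W\to\widehat W$ be the cover with group $H_1(\widehat W;\F_q)$. It is a characteristic cover of $W$, so $\iota$ lifts. Its group $\Gamma$ is not abelian, since it is larger than its abelianisation $A$.

\medskip
\noindent\textbf{Step 1: linking the bands.}
There is an irreducible representation $\rho$ of $G$, non-trivial on $\Gamma$, whose character $\chi$ satisfies $\mathrm{Re}\,\chi(g)\neq0$ for some odd $g$. Otherwise we would have $\chi(g)+\chi(g^{-1})=2\chi(\iota)$ for all odd $g$ and all irreducible $\chi$. Then all odd elements would be conjugate to $\iota$, and hence would be involutions. So $\iota$ would invert every element of $\Gamma$, and $\Gamma$ would be abelian.

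For this $\rho$, the representation $\rho'$ is isomorphic to neither $\rho$ nor $\overline\rho$. So there is a $G$-invariant real symmetric form on $C_2(\widetilde W)$ whose Hermitian extension is positive definite on the $\rho$-isotypic part and negative definite on the $\rho'$-isotypic part. These are open conditions, so we may take the form to be rational, and then integral. Call it $\beta$; we have $\beta^{\sym}=4\beta$.

Apply Lemma~\ref{lem:modq}. Then perform the crossing changes that Lemma~\ref{lem:forms} gives for $\beta$, repeating each of them a large number of times that is divisible by $q$. The conclusion of Lemma~\ref{lem:modq} still holds. In addition, $H_2(\widetilde W)_\rho$ is now positive definite and $H_2(\widetilde W)_{\rho'}$ is negative definite.

\medskip
\noindent\textbf{Step 2: knotting the bands.}
Tie the torus knot $T=T(2,2m+1)$, with framing zero, into every band. Denote the resulting knot by $K_m$ and the covers by $W_m$, $\widehat W_m$ and $\widetilde W_m$. The attaching circles have only acquired local knots with framing zero, so the chain complexes and intersection forms are unchanged. Let $D'$ be \emph{any} ribbon disc for $K_m$, and define $W'$, $\widehat W'$ and $\widetilde W'$ from $D'$ in the same way, with the same prime $q$. We claim that, if $m$ is large, then $\partial\widetilde W'$ and $\partial\widetilde W_m$ are the same cover of $\Sigma(K_m)$, whatever $D'$ is.

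Let $X$ be $W$ or $\widehat W$, and let $X_m$ be $W_m$ or $\widehat W_m$ accordingly. The manifold $\partial X_m$ is obtained from $\partial X$ by replacing neighbourhoods of two parallel copies of each belt circle $c$ by copies of the exterior of $T$. Hence $H_1(\partial X_m)=H_1(\partial X)$. Since the group of $T$ has two generators, $\pi_1(\partial X_m)$ has a generating set whose size $s$ is independent of $m$. For a character $\psi\colon H_1(\partial X)\to S^1$ of finite order, the satellite formula for Casson--Gordon signatures (cf.~\cite{Gi83,Li84}) reads
\[
\label{eq:cg}
\sigma(\partial X_m,\psi)=\sigma(\partial X,\psi)\pm2\sum_c\sigma_{\psi(c)}(T),
\tag{$*$}
\]
where $\sigma_\omega$ is the Levine--Tristram signature and the sign depends only on conventions. We have $\sigma_1(T)=0$, while $\sigma_\omega(T)\to-\infty$ as $m\to\infty$ for each $\omega\neq1$.

Suppose that $\psi$ extends over a cover $X'$ of $W'$ of degree at most $|A|$ with $\partial X'=\partial X_m$. Then $\sigma(\partial X_m,\psi)$ is, up to sign, the difference between the twisted and untwisted signatures of $X'$. The manifold $X'$ has the homotopy type of a 2-complex of Euler characteristic at most $|A|$, and $\pi_1(X')$ has $s$ generators. So both its second Betti numbers, twisted and untwisted, are at most $|A|+s$, and $|\sigma(\partial X_m,\psi)|\leq2(|A|+s)$. Comparing with~\eqref{eq:cg}, we conclude the following for all large $m$: if $\psi$ has order dividing $q|A|$ and extends over $X'$, then it is trivial on all belt circles, and so extends over $X_m$.

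Apply this first to $X'=W'$. As $|H_1(W')|=|A|$, the maps from $H_1(\Sigma(K_m))$ onto $H_1(W')$ and $H_1(W_m)$ have the same kernel. Thus $\partial\widehat W'=\partial\widehat W_m$. Apply it next to $X'=\widehat W'$, to obtain
\[
H^1(\widehat W';\F_q)\subset H^1(\widehat W_m;\F_q)
\]
as subspaces of $H^1(\partial\widehat W_m;\F_q)$. The claim follows once we show that equality holds.

Let $Z$ be $\widehat W'$ or $\widehat W_m$, take coefficients in $\overline\F_q$, and let $\nu(Z)$ be the rank of $H_2(Z)\to H_2(Z,\partial Z)$. The exact sequence of the pair and the Euler characteristic give
\[
b_1(\partial Z)=b_1(Z)+b_2(Z)-\nu(Z)=2b_1(Z)+|A|-1-\nu(Z).
\]
If $q$ is odd, then $\nu(\widehat W_m)=0$, so $b_1(\widehat W')\geq b_1(\widehat W_m)$. If $q=2$, we make the same count in each eigenspace of $A$, noting that $\iota$ identifies the eigenspaces of inverse characters. The trivial character contributes nothing to $H_1$, and for every other character we get $b_1(\partial Z)=2b_1(Z)+1-\nu(Z)$. As $\nu(\widehat W_m)\leq1$, we have $2b_1(\widehat W')\geq2b_1(\widehat W_m)-1$ in each eigenspace, and again $b_1(\widehat W')\geq b_1(\widehat W_m)$. This proves the claim.

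\medskip
\noindent\textbf{Step 3: comparing the discs.}
By Step~2, the group $G$ acts on the closed manifold $U=\widetilde W_m\cup-\widetilde W'$, with quotient $S^4$ and with a 2-sphere as branch set. A non-trivial element of $G$ either has no fixed points, or is an involution whose fixed set consists of spheres of self-intersection zero. By the $G$-signature theorem~\cite{AS68}, its $g$-signature vanishes. The average of all $g$-signatures is the signature of $S^4$, so the entire $G$-signature of $U$ is zero. By Novikov additivity, corresponding isotypic parts of $H_2(\widetilde W';\CC)$ and $H_2(\widetilde W_m;\CC)$ have equal signatures.

Let $e=e_\rho+e_{\rho'}$. By~\eqref{eq:idem}, this is an idempotent of $\CC[\Gamma]$ that annihilates the trivial representation. For $Z=\widetilde W'$ or $\widetilde W_m$, the chain complex of $Z$ is free over $\CC[\Gamma]$ with Euler characteristic one, so
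\[
\dim eH_2(Z;\CC)=\dim e\CC[\Gamma]+\dim eH_1(Z;\CC).
\]
The form on $eH_2(\widetilde W_m;\CC)$ is non-degenerate by Step~1. Hence $eH_1(\widetilde W_m;\CC)$ is isomorphic to $eH_1(\partial\widetilde W_m;\CC)$, which surjects onto $eH_1(\widetilde W';\CC)$. Therefore
\[
\mathrm{sign}\,H_2(\widetilde W')_\rho-\mathrm{sign}\,H_2(\widetilde W')_{\rho'}
=\dim eH_2(\widetilde W_m;\CC)\geq\dim eH_2(\widetilde W';\CC).
\]
This forces $H_2(\widetilde W')_\rho$ to be positive definite and $H_2(\widetilde W')_{\rho'}$ to be negative definite. By Proposition~\ref{prop:obs}, the disc $D'$ is not symmetric. Since $D'$ was arbitrary, $K_m$ is not a symmetric union.

Finally, $A\neq0$, because $\pi_1(W)$ is not perfect. So some character of $H_1(\partial W)$ is non-trivial on a belt circle, and by~\eqref{eq:cg} the Casson--Gordon signatures of $\Sigma(K_m)$ are unbounded as $m\to\infty$. Thus infinitely many of the $K_m$ are distinct.
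\end{proof}

We finish with the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Let $h$ and $h'$ be 2-handles of $\widetilde W$, possibly equal, and let $h^*$ and $h'^*$ be the dual functionals on $C_2(\widetilde W)$. Join the two attaching circles by a generic path in the boundary of the 1-handlebody of $\widetilde W$. Its image in $S^3$ is an embedded arc between two bands, and we clasp the bands along this arc. The trace of the induced homotopy of the attaching circles of $\widetilde W$ has a single free $G$-orbit of double points, whose sign we may choose. So the intersection form changes by
\[
\pm\sum_{g\in G}g\,(h^*\otimes h'^*+h'^*\otimes h^*).
\]
This is $\pm\beta^{\sym}$ for $\beta=\sum_{g\in\Gamma}g\,(h^*\otimes h'^*)$. Since $\Gamma$ permutes the 2-handles freely, such forms generate all $\Gamma$-invariant integral forms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modq}]
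We apply Lemma~\ref{lem:forms} to the cover $\widehat W$, whose group is $A=H_1(W)$.

\medskip
\noindent\textbf{Case 1: $q$ is odd.}
Poincar\'e duality gives an $A$-equivariant chain map
\[
C_*(\widehat W)\to C_*(\widehat W,\partial\widehat W)\simeq C^{4-*}(\widehat W).
\]
Its part in degree two is an $A$-invariant integral form $\beta$ on $C_2(\widehat W)$ that induces the intersection form with coefficients in $k$. The intersection form is symmetric and $\iota$-invariant, so $\beta^{\sym}$ induces four times this form. Adding $j\beta^{\sym}$, where $4j\equiv-1\pmod q$, makes it vanish.

\medskip
\noindent\textbf{Case 2: $q=2$.}
Since $|A|$ is odd, $\F_2[A]=\F_2\times R$, where $R$ is a product of finite fields. Let $R^+\subset R$ be the subring fixed by the involution $g\mapsto g^{-1}$. No non-trivial character of $A$ is its own inverse, so $R$ is a quadratic Galois extension of $R^+$, and the trace $R\to R^+$ is onto.

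As $H_2(W;\F_2)=0$, the module $L=H_2(\widehat W;\F_2)$ is an $R$-module. It is a direct summand of $C_2(\widehat W)\otimes\F_2$, and $\iota$ acts on it semilinearly. By Galois descent, $L=L^+\otimes_{R^+}R$, where $L^+$ is the fixed part. The equivariant intersection form of $L$ is the Hermitian extension of a symmetric $R^+$-valued form on $L^+$.

An $A$-invariant form $\beta$ corresponds to a sesquilinear form with values in the group ring, and every $R$-valued $R^+$-bilinear form on $L^+$ arises from some $\beta$ by restriction. If $b$ is the trace of this restriction, then $\beta^{\sym}$ restricts to $b+b^T$. So we can add any alternating form to the form on $L^+$. Over each field factor of $R^+$, choose a basis of $L^+$, and write the diagonal entries of the form as $a_i^2$, which is possible in a finite field of characteristic two. Adding an alternating form makes the matrix equal to $(a_ia_j)$, which has rank at most one. Each eigenspace of $H_2(\widehat W;k)$ is obtained from one of these factors by extension of scalars, and the lemma follows.
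\end{proof}

\end{document}
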